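\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{An Elementary Construction of Spiral Delone Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of $\R^n$ is Delone if its points keep some fixed distance from one
another and yet leave no large hole. Adiceam and Tsokanos proved that, for
every $n\ge 2$, one can effectively construct unit vectors $\bm{u}_k$ such
that the spiral set $\{\sqrt[n]{k}\cdot\bm{u}_k\}_{k\ge 1}$ is Delone. Their
argument draws on Diophantine approximation and on the geometry of numbers.

This note gives a short proof which needs only counting and the triangle
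inequality. The dyadic points on the surface of a cube provide a fixed list
of directions, and this list is read again from its beginning whenever $k$
passes an $n$-th power.

A separate construction yields spiral Delone sets with an asymptotic density
in all dimensions, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge 2$, put $d=n-1$, and let $\Sph^d$ be the Euclidean unit
sphere of $\R^n$. Call a subset of $\R^n$ \emph{uniformly discrete} if, for
some $\delta>0$, any two of its points are at least $\delta$ apart, and
\emph{relatively dense} if, for some $\rho>0$, it meets every ball of radius
$\rho$. A set with both properties is a \emph{Delone set}. To a sequence
$(\bm{u}_k)_{k\ge 1}$ in $\Sph^d$ is attached the \emph{spiral set}
\begin{equation}\label{spiral}
\mathfrak{S}=\{\bm{s}_k\}_{k\ge 1},\qquad\text{where}\qquad
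\bm{s}_k=r_k\bm{u}_k\quad\text{and}\quad r_k=\sqrt[n]{k}.
\end{equation}

The model example is the planar sunflower
$\{\sqrt{k}\,e^{2\pi ik\alpha}\}_{k\ge 1}$. Akiyama~\cite{Aki} proved that it
is Delone exactly when $\alpha$ is badly approximable (sufficiency goes back
to Yudin, see~\cite[\S 1]{AT}). Marklof~\cite{Mar} described all planar
spiral Delone sets by means of the gaps between their angles, and deduced that
$\{\sqrt{k}\,e^{2\pi i\alpha\sqrt{k}}\}_{k\ge 1}$ is one for every
$\alpha>0$. Akiyama asked for examples in higher dimensions, and Adiceam and
Tsokanos supplied them. Our purpose is to give a simple proof of their result.

\begin{thm}[{Adiceam and Tsokanos \cite[Theorem 1.1]{AT}}]\label{main}
For every $n\ge 2$, one can effectively construct a sequence
$(\bm{u}_k)_{k\ge 1}$ in $\Sph^d$ whose spiral set~\eqref{spiral} is Delone.
\end{thm}

The proof in~\cite{AT} is the only earlier one known to us. It first turns the
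Delone property into covering and packing conditions on windows of about
$k^{1-1/n}$ consecutive directions. These conditions are then carried from a
torus to the sphere by two bi-Lipschitz charts. On the torus, they are checked
for the multiples of a badly approximable vector by means of best
approximations, Minkowski's theorem, and the transference theorems of
Khintchine and of Banaszczyk.

None of this is needed once one observes that directions may be \emph{reused}.
In each shell $m-1<\norm{\bm{x}}_2\le m$, we run through the same list of
directions from its beginning. Two points on different rays are then far apart
because the list is well spaced, and two points on the same ray are far apart
because their indices differ by the size of a whole shell. Only the
\emph{initial} segments of the list have to be well spaced, and successive
halving of a grid achieves this.

Sequences with well-spaced initial segments are classical, under the name of
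quasi-uniform sequences. They arise from dyadic refinement, as with van der
Corput's sequence, or from the farthest-point rule of Gonzalez~\cite{Gon};
see~\cite{PZ}. The treatment of distances through their radial and angular
parts is found in~\cite{AT,Mar}, and radial projections of polytopes are used
in~\cite{AT}. Closest in spirit to our construction is the numerical work of
Mosseri and Sadoc~\cite[\S III.B]{MS}. They order a finite set of directions
in $\Sph^2$ and move the $k$-th one out to radius $\sqrt[3]{k}$, but do not
prove a Delone property.

Theorem~\ref{main} is proved in Sections~\ref{secrestart} and~\ref{secdyadic},
without appeal to any of the works just cited. Section~\ref{secdensity} is a
supplement which plays no part in that proof: it settles the question on
asymptotic density raised in~\cite[\S 6]{AT}. Section~\ref{secopen} records
two further questions.

\medskip
\noindent\textbf{Notation and background.} The constants implied by $\ll$,
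$\gg$ and $\asymp$ depend on $n$ alone. The Euclidean and sup norms are
written $\norm{\,\cdot\,}_2$ and $\norm{\,\cdot\,}_\infty$. For any norm and
any nonzero vectors $\bm{x},\bm{y}$, one has the standard inequality
\begin{equation}\label{normalise}
\norm{\frac{\bm{x}}{\norm{\bm{x}}}-\frac{\bm{y}}{\norm{\bm{y}}}}
=\norm{\frac{\bm{x}-\bm{y}}{\norm{\bm{x}}}
+\frac{\norm{\bm{y}}-\norm{\bm{x}}}{\norm{\bm{x}}}\cdot
\frac{\bm{y}}{\norm{\bm{y}}}}
\le\frac{2\norm{\bm{x}-\bm{y}}}{\norm{\bm{x}}}.
\end{equation}
For $j<k$, the points of any spiral set~\eqref{spiral} satisfy an angular and
a radial bound:
\begin{align}
\norm{\bm{s}_k-\bm{s}_j}_2&\ge\frac{r_k}{2}\norm{\bm{u}_k-\bm{u}_j}_2,
\label{angular}\\
\norm{\bm{s}_k-\bm{s}_j}_2&\ge r_k-r_j\ge\frac{k-j}{n\,r_k^{d}}.
\label{radial}
\end{align}
The first is a case of~\eqref{normalise}, and the second holds because
$k-j=r_k^n-r_j^n\le n\,r_k^d\,(r_k-r_j)$.

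\section{Restarting a Spherical Sequence in each Shell}\label{secrestart}

Say that a sequence $(\bm{v}_i)_{i\ge 1}$ in $\Sph^d$ is \emph{quasi-uniform}
if, for every $N\ge 1$,
\begin{align}
\min_{1\le i\le N}\norm{\bm{v}-\bm{v}_i}_2&\ll N^{-1/d}
&&\text{for all }\bm{v}\in\Sph^d,\label{cover}\\
\norm{\bm{v}_i-\bm{v}_{i'}}_2&\gg N^{-1/d}
&&\text{for all distinct }i,i'\le N.\label{pack}
\end{align}
For $m\ge 1$, the number of indices $k$ with $m-1<r_k\le m$ is
\[
N_m=m^n-(m-1)^n=m^d+m^{d-1}(m-1)+\dots+(m-1)^d.
\]
It increases with $m$, and $m^d\le N_m\le nm^d$.

\begin{prop}[Restarting a quasi-uniform sequence]\label{restart}
Let $(\bm{v}_i)_{i\ge 1}$ be quasi-uniform. Write each $k\ge 1$ uniquely as
\begin{equation}\label{decomp}
k=(m-1)^n+i\qquad\text{with}\qquad m\ge 1\quad\text{and}\quad 1\le i\le N_m,
\end{equation}
and set $\bm{u}_k=\bm{v}_i$. Then the spiral set~\eqref{spiral} is Delone.
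\end{prop}

In the plane, for instance, the sequence $(\bm{u}_k)_{k\ge1}$ reads
\[
\bm{v}_1;\quad \bm{v}_1,\bm{v}_2,\bm{v}_3;\quad
\bm{v}_1,\bm{v}_2,\bm{v}_3,\bm{v}_4,\bm{v}_5;\quad\dots
\]

\begin{proof}
\emph{Relative density.} Write a given point of $\R^n$ as $t\bm{v}$, where
$\bm{v}\in\Sph^d$ and $m-1\le t<m$ for an integer $m\ge 1$. By~\eqref{cover},
some $i\le N_m$ satisfies $\norm{\bm{v}-\bm{v}_i}_2\ll 1/m$. For
$k=(m-1)^n+i$, both $r_k$ and $t$ lie in $[m-1,m]$, so that
\[
\norm{\bm{s}_k-t\bm{v}}_2\le|r_k-t|+t\norm{\bm{v}_i-\bm{v}}_2\ll 1.
\]

\emph{Uniform discreteness.} Let $j<k$, and write $j=(m'-1)^n+i'$ and
$k=(m-1)^n+i$ as in~\eqref{decomp}. Then $m'\le m$, and hence $i,i'\le N_m$.

If $i\neq i'$, then~\eqref{pack} gives $\norm{\bm{u}_k-\bm{u}_j}_2\gg 1/m$.
Since $r_k\ge\max\{1,m-1\}\ge m/2$, the angular bound~\eqref{angular} yields
$\norm{\bm{s}_k-\bm{s}_j}_2\gg 1$.

If $i=i'$, then $1\le m'\le m-1$, and so
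$k-j\ge N_{m-1}\ge(m-1)^d\ge(m/2)^d$. Since $r_k\le m$, the radial
bound~\eqref{radial} yields $\norm{\bm{s}_k-\bm{s}_j}_2\ge 1/(n2^d)$.
\end{proof}

\section{Projecting the Dyadic Points of a Cube onto the Sphere}
\label{secdyadic}

It remains to write down one quasi-uniform sequence. Let
\[
Q=\{\bm{w}\in\R^n:\norm{\bm{w}}_\infty=1\}
\qquad\text{and}\qquad G_l=Q\cap 2^{-l}\Z^n\quad(l\ge 0).
\]
The finite sets $G_l$ are nested. List the points of $G_0$, then those of
$G_1\setminus G_0$, then those of $G_2\setminus G_1$, and so on, each group in
lexicographic order. Call the result $\bm{w}_1,\bm{w}_2,\dots$

\begin{prop}[Dyadic directions]\label{dyadic}
The sequence $\bm{v}_i=\bm{w}_i/\norm{\bm{w}_i}_2$ is quasi-uniform.
\end{prop}

\begin{proof}
The map $\bm{w}\mapsto\bm{w}/\norm{\bm{w}}_2$ is a bijection from $Q$ to
$\Sph^d$ with inverse $\bm{v}\mapsto\bm{v}/\norm{\bm{v}}_\infty$. Both maps
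are Lipschitz by~\eqref{normalise}, since $\norm{\bm{w}}_2\ge 1$ and
$\norm{\bm{v}}_\infty\ge 1/\sqrt{n}$. It is therefore enough to
prove~\eqref{cover} and~\eqref{pack} for the sequence $(\bm{w}_i)_{i\ge 1}$ in
$Q$, with the sup norm.

Each of the $2n$ facets of the cube carries $(2^{l+1}+1)^d$ points of $G_l$,
so $\#G_l\asymp 2^{ld}$. Given $N\ge 1$, take the least $l\ge 0$ with
$N\le\#G_l$. Then $2^{-l}\asymp N^{-1/d}$.

The points $\bm{w}_1,\dots,\bm{w}_N$ are distinct elements of $2^{-l}\Z^n$, so
they are at least $2^{-l}$ apart. This gives~\eqref{pack}. If $l\ge 1$, they
include all of $G_{l-1}$. Rounding each coordinate of a point of $Q$ to a
nearest multiple of $2^{1-l}$ moves it by at most $2^{-l}$. The rounded point
lies in $G_{l-1}$, because its coordinates stay in $[-1,1]$ and those equal to
$\pm1$ do not change. This gives~\eqref{cover} when $l\ge 1$. When $l=0$, one
has $N\ll 1$ and~\eqref{cover} is trivial.
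\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{restart} and~\ref{dyadic}, the sequence
\[
\bm{u}_k=\frac{\bm{w}_i}{\norm{\bm{w}_i}_2},\qquad\text{where}\qquad
i=k-\bigl(\lceil\sqrt[n]{k}\,\rceil-1\bigr)^n,
\]
has a Delone spiral set. The construction is effective, as the rational vector
$\bm{w}_i$ is obtained from $k$ by finitely many operations on integers.
\end{proof}

\section{A Construction with an Asymptotic Density}\label{secdensity}

Let $\lambda_n$ be Lebesgue measure and $V_n$ the volume of the unit ball of
$\R^n$. The set~\eqref{spiral} has \emph{asymptotic density} $V_n^{-1}$ if
\begin{equation}\label{density}
V_n\cdot\#\{k\ge 1:\bm{s}_k\in RX\}=R^n\lambda_n(X)+o(R^n)
\qquad(R\to\infty)
\end{equation}
for every bounded measurable $X\subset\R^n$ with $\lambda_n(\partial X)=0$.
Adiceam and Tsokanos~\cite[\S 6]{AT} ask whether a spiral Delone set can have
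this property when $n\ge 3$. We know of no earlier answer, and the
bounds~\eqref{angular} and~\eqref{radial} lead quickly to one.

\begin{thm}\label{lattice}
Let $n\ge 2$. List the nonzero vectors of $\Z^n$ as
$\bm{z}_1,\bm{z}_2,\dots$ by nondecreasing Euclidean length, breaking ties
lexicographically, and set $\bm{u}_k=\bm{z}_k/\norm{\bm{z}_k}_2$. Then the
spiral set~\eqref{spiral} is Delone and has asymptotic density $V_n^{-1}$.
\end{thm}

\begin{proof}
Put $a_k=\norm{\bm{z}_k}_2$, $c=V_n^{1/n}$ and $h=\sqrt{n}/2$.

\medskip
\noindent\emph{Step 1: comparison with a lattice.} We use Gauss's counting
argument. The unit cubes centred at $\bm{0},\bm{z}_1,\dots,\bm{z}_{k-1}$ have
total volume $k$ and lie in the ball $\norm{\bm{x}}_2\le a_k+h$. They cover
every $\bm{x}$ with $\norm{\bm{x}}_2<a_k-h$, since an integer vector nearest
to such a point is shorter than $\bm{z}_k$. Comparing volumes gives
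\begin{equation}\label{gauss}
\norm{\bm{s}_k-c\bm{z}_k}_2=|r_k-ca_k|\le ch.
\end{equation}
As $r_k\ge 1$ and $a_k\ge 1$, it follows that $r_k\asymp a_k$.

\medskip
\noindent\emph{Step 2: relative density and asymptotic density.} The cubes
$P_0=[-c/2,c/2)^n$ and $P_k=c\bm{z}_k+P_0$ $(k\ge 1)$ have volume $V_n$ and
partition $\R^n$. By~\eqref{gauss}, for $k\ge1$ every point of $P_k$ is within
$2ch$ of $\bm{s}_k$. Hence $\mathfrak{S}$ is relatively dense.

The left side of~\eqref{density} is the volume of the union $U$ of those $P_k$
for which $\bm{s}_k\in RX$. If a point $\bm{x}\in P_k$, with $k\ge 1$, belongs
to exactly one of $U$ and $RX$, then the segment from $\bm{x}$ to $\bm{s}_k$
meets $R\,\partial X$. Therefore
\[
|\lambda_n(U)-\lambda_n(RX)|\le V_n+R^n\lambda_n
\bigl(\{\bm{x}:\operatorname{dist}(\bm{x},\partial X)\le 2ch/R\}\bigr).
\]
This is $o(R^n)$ because $\partial X$ is compact and null, which
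proves~\eqref{density}.

\medskip
\noindent\emph{Step 3: uniform discreteness.} Let $j<k$ and put $a=a_j$. Since
$\norm{\bm{s}_k-\bm{s}_j}_2\ge r_{j+1}-r_j>0$, finitely many values of $j$ can
be discarded. We may thus assume that $a\ge 3$ is large in terms of $n$.

Suppose first that $a_k\le a+2/3$. From
\[
1\le\norm{\bm{z}_k-\bm{z}_j}_2\le(a_k-a)+a\norm{\bm{u}_k-\bm{u}_j}_2
\]
one gets $\norm{\bm{u}_k-\bm{u}_j}_2\ge 1/(3a)\gg 1/r_k$,
and~\eqref{angular} gives $\norm{\bm{s}_k-\bm{s}_j}_2\gg 1$.

Suppose now that $a_k>a+2/3$, so that $a_k^2>a^2+a+1$. The region
$3a^2/4\le\norm{\bm{y}}_2^2\le a^2$ of $\R^d$ contains an axis-parallel cube
of side $\gg a$, and hence $\gg a^d$ integer points $\bm{y}$. For each of
them, let $t\ge 0$ be the largest integer with $\norm{\bm{y}}_2^2+t^2\le a^2$.
Then $t\le a/2$, and
\[
a^2<\norm{\bm{y}}_2^2+(t+1)^2\le a^2+a+1<a_k^2.
\]
Each vector $(\bm{y},t+1)$ is thus listed between $\bm{z}_j$ and $\bm{z}_k$,
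whence $k-j\gg a^d\gg r_j^d$. The radial bound~\eqref{radial} now gives
$\norm{\bm{s}_k-\bm{s}_j}_2\gg 1$ if $r_k\le 2r_j$, and
$\norm{\bm{s}_k-\bm{s}_j}_2\ge r_k-r_j\ge 1$ otherwise.
\end{proof}

\section{Some Remaining Questions}\label{secopen}

\noindent\textbf{Directions generated by a map.} Akiyama~\cite{Aki} proposed
taking $(\bm{u}_k)_{k\ge1}$ to be an orbit of a transitive map of $\Sph^d$.
Theorem~\ref{main} does not require this, and neither of our sequences is such
an orbit, since each repeats a direction without being eventually periodic.
For $d\ge 2$, can an orbit of a smooth map of $\Sph^d$ produce a spiral Delone
set?

\medskip
\noindent\textbf{The quality of the spacing.} The constants above were not
optimised. How small can the ratio of the covering radius to the minimal
distance be for a set of the form~\eqref{spiral} in a given dimension?

\begin{thebibliography}{9}

\bibitem{AT} F.~Adiceam and I.~Tsokanos, \emph{Higher dimensional spiral
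Delone sets}, arXiv:2010.06428 (2020).

\bibitem{Aki} S.~Akiyama, \emph{Spiral Delone sets and three distance
theorem}, Nonlinearity \textbf{33} (2020), 2533--2540.

\bibitem{Gon} T.~F.~Gonzalez, \emph{Clustering to minimize the maximum
intercluster distance}, Theoret. Comput. Sci. \textbf{38} (1985), 293--306.

\bibitem{Mar} J.~Marklof, \emph{Delone sets generated by square roots},
arXiv:2003.08319 (2020).

\bibitem{MS} R.~Mosseri and J.-F.~Sadoc, \emph{Some attempts toward
3-dimensional phyllotaxy}, arXiv:2511.15450 (2025).

\bibitem{PZ} L.~Pronzato and A.~Zhigljavsky, \emph{Quasi-uniform designs with
optimal and near-optimal uniformity constant}, arXiv:2112.10401 (2021).

\end{thebibliography}

\end{document}
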